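\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde M}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Var}{Var}
\newcommand{\AC}{\mathrm{AC}}

\title[A short proof of the sharp derivative inequality]{A short proof of the sharp derivative inequality for the uncentered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao, Madrid, and Palsson recently found the best constant $\gamma_p$ in the inequality $\|(\widetilde Mf)'\|_p\le\gamma_p\|f'\|_p$, $1<p<\infty$, for the uncentered Hardy--Littlewood maximal operator on the line. We give a short proof of their theorem in its full generality. We pass to the one-sided maximal function, for which the free endpoint of a maximizing interval moves monotonically, and integrate one pointwise inequality. The proof needs no partition into smooth pieces, no second derivatives, and no decay estimates.
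\end{abstract}
\maketitle

\section{Introduction}

On the real line, the uncentered Hardy--Littlewood maximal operator shrinks the $L^p$ norm of the derivative by a definite factor when $1<p<\infty$. The best factor was found by Liao, Madrid, and Palsson~\cite{LMP}, whose proof is the only earlier one that we know. Much of that proof is spent on the fine structure of the maximal function of a piecewise-affine function. We show that one monotonicity property can replace all of this analysis.

\subsection{Background and notation}
For $f\in L^1_{\mathrm{loc}}(\R)$, the left and right maximal functions are
\[
 M_Lf(x):=\sup_{a<x}\frac1{x-a}\int_a^x|f|,
 \qquad
 M_Rf(x):=\sup_{b>x}\frac1{b-x}\int_x^b|f|.
\]
The uncentered maximal function $\M f(x)$ is the supremum of the averages of $|f|$ over all nondegenerate compact intervals containing $x$. Splitting such an interval at $x$ shows that
\begin{equation}\label{eq:split}
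 \M f=\max\{M_Lf,M_Rf\}.
\end{equation}

The boundedness of $\M$ on $W^{1,p}(\R)$ for $p>1$ goes back to Kinnunen~\cite{K}. At $p=1$, Tanaka~\cite{T} used \eqref{eq:split} to bound $\norm{(\M f)'}_1$ by a multiple of $\norm{f'}_1$, and Aldaz and P\'erez L\'azaro~\cite{AP} obtained the best constant, which is $1$. Aldaz, Colzani, and P\'erez L\'azaro~\cite{ACP} found the best constants for the H\"older seminorms, including $\sqrt2-1$ for the Lipschitz seminorm. The range $1<p<\infty$ was settled in~\cite{LMP}, where the answer is also identified with the H\"older constant of~\cite{ACP} at the exponent $1-1/p$.

We write $y_\pm:=\max\{\pm y,0\}$, and $\AC_{\mathrm{loc}}(\R)$ denotes the locally absolutely continuous functions. The Riesz $p$-variation of $g:\R\to\R$ is
\begin{equation}\label{eq:riesz}
 \Var_p(g):=\sup_{x_0<\cdots<x_k}
 \left(\sum_{j=1}^k\frac{|g(x_j)-g(x_{j-1})|^p}{(x_j-x_{j-1})^{p-1}}\right)^{1/p}.
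\end{equation}
We rely on three textbook facts.
\begin{enumerate}
\item[(A)] \emph{Lebesgue's theorem}~\cite[Chapter VIII, \S2]{N}. A nondecreasing function $g$ on $[x_1,x_2]$ is differentiable almost everywhere, and $\int_{x_1}^{x_2}g'\le g(x_2)-g(x_1)$.
\item[(B)] \emph{The area formula}~\cite[\S3.3.3]{EG}. If $w:\R\to\R$ is Lipschitz and $g\ge0$ is Borel, then
\[
 \int_\R g(x)|w'(x)|\,dx=\int_\R\ \sum_{x:\,w(x)=\lambda}g(x)\,d\lambda.
\]
\item[(C)] \emph{Riesz's theorem}~\cite[Chapter IX, \S4]{N}. For $1<p<\infty$, one has $\Var_p(g)<\infty$ if and only if $g\in\AC_{\mathrm{loc}}(\R)$ and $g'\in L^p(\R)$. In that case $\Var_p(g)=\norm{g'}_p$.
\end{enumerate}

\subsection{The sharp derivative inequality}
Given $1<p<\infty$, define $\gamma_p\in(0,1)$ by
\begin{equation}\label{eq:gamma}
 (2p-1)\gamma_p+(p-1)\gamma_p^{(2p-1)/(p-1)}=p.
\end{equation}
As a function of $\gamma_p\in[0,1]$, the left side increases strictly from $0$ to $3p-2>p$, and it is jointly continuous in $p$ and $\gamma_p$. Hence $\gamma_p$ is well defined and depends continuously on $p$.

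\begin{theorem}[{\cite[Theorem 1]{LMP}}]\label{thm:main}
Fix $1<p<\infty$, and let $f\in\AC_{\mathrm{loc}}(\R)$ satisfy $f'\in L^p(\R)$ and $\M f(x_0)<\infty$ for some $x_0\in\R$. Then $\M f$ takes only finite values, belongs to $\AC_{\mathrm{loc}}(\R)$, and satisfies
\begin{equation}\label{eq:main}
 \norm{(\M f)'}_p=\Var_p(\M f)\le\gamma_p\norm{f'}_p=\gamma_p\Var_p(f).
\end{equation}
Every $f\in W^{1,p}(\R)$ meets these hypotheses, and for such $f$ one has $\M f\in W^{1,p}(\R)$. The constant cannot be lowered: the ratio $\norm{(\M f)'}_p/\norm{f'}_p$ tends to $\gamma_p$ along a sequence of even, nonnegative functions that vanish outside $[-1,1]$ and are nonincreasing on $[0,1)$.
\end{theorem}

\subsection{A one-sided inequality}
Throughout, we abbreviate
\[
 \gamma:=\gamma_p,\qquad t:=\gamma^{p/(p-1)},\qquad \kappa:=\gamma t.
\]
By \eqref{eq:gamma} and the relation $t^{p-1}=\gamma^p$, these numbers satisfy
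\begin{equation}\label{eq:constants}
 (2p-1)\gamma+(p-1)\kappa=p,\qquad \gamma t^p=\gamma^p\kappa.
\end{equation}
We will deduce Theorem~\ref{thm:main} from the following estimate.

\begin{proposition}\label{prop:one-sided}
If $1<p<\infty$ and $0\le f\in C_c^1(\R)$, then
\begin{equation}\label{eq:one-sided}
 (1+\kappa)\int_{\{M_Lf>f\}}|(M_Lf)'|^p
 \le\gamma^p\left(\int_\R(f')_-^p+\kappa\int_\R(f')_+^p\right).
\end{equation}
\end{proposition}

Reflection exchanges $M_L$ with $M_R$ and $(f')_-$ with $(f')_+$. When \eqref{eq:one-sided} is added to its reflection, the factor $1+\kappa$ cancels and leaves the constant $\gamma^p$.

\subsection{Proof strategy}
Let $[a(x),x]$ be the shortest interval realizing $M_Lf(x)$. We differentiate
\[
 \Psi(x):=\frac{(M_Lf(x)-f(x))^p}{(x-a(x))^{p-1}}
\]
and apply Young's inequality twice, which gives the pointwise estimate \eqref{eq:pointwise}. The difficulty in integrating it is that $a$ need not be continuous. However, $a$ is \emph{decreasing} on each whole component of $\{M_Lf>f\}$. The denominator of $\Psi$ therefore increases, and (A) shows that the irregularities of $a$ can only help.

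Several ingredients are borrowed. The splitting \eqref{eq:split} is used as in~\cite{T}, and Lemma~\ref{lem:endpoint}(i) is a form of F.~Riesz's rising sun lemma~\cite{R}. The formula for the derivative of a maximal function is due to Luiro~\cite{L}. For unimodal $f$, the endpoint identities and the monotonicity of $a$ appear in Weigt~\cite[Section 2]{W}. Differentiating a quotient like $\Psi$ is the classical way to prove Hardy's inequality~\cite[Theorem 327]{HLP}. From~\cite{LMP} we take the important idea that the injectivity of $a$ controls the terms containing $f'(a(x))$, as well as the passage to the limit through $\Var_p$ and the test functions. Also, $\Psi$ is a constant multiple of the boundary term in~\cite[Section 2.3]{LMP}, and \eqref{eq:Psi-prime} and \eqref{eq:count} are one-sided counterparts of the two main estimates there. Everything that we use from this list is proved below.

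What is new is the one-sided inequality and its proof by monotonicity. This removes the piecewise-affine model of~\cite{LMP}, the algebraic construction of a finite smooth partition and its refinement, the second derivative of $\M f$, the analysis of the jumps of $(\M f)'$, and the estimates at infinity.

Sections~\ref{sec:intervals} and~\ref{sec:one-sided} prove Proposition~\ref{prop:one-sided}. Sections~\ref{sec:two-sided} and~\ref{sec:approximation} deduce \eqref{eq:main}, and Section~\ref{sec:sharpness} shows that the constant is best possible.

\section{Proof of Theorem \ref{thm:main}}

Until Section~\ref{sec:approximation}, let $0\le f\in C_c^1(\R)$. The functions $M_Lf$, $M_Rf$, and $\M f$ are bounded, and each is a supremum of averages of translates of $f$. Hence they are Lipschitz. They dominate $f$ because $f$ is continuous.

\subsection{Maximizing intervals}\label{sec:intervals}
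Put $v:=M_Lf$, and let $\Omega$ be the open set $\{v>f\}$. Fix $x\in\Omega$. The average of $f$ over $[y,x]$ is continuous in $y<x$. It tends to $f(x)$ as $y\uparrow x$ and to $0$ as $y\to-\infty$, and both limits are less than $v(x)$. So there is a largest $y<x$ for which this average equals $v(x)$, and we call it $a(x)$.

\begin{lemma}\label{lem:endpoint}
The map $a:\Omega\to\R$ has the following properties.
\begin{enumerate}
\item[(i)] For $x\in\Omega$, we have $f(a(x))=v(a(x))=v(x)$, and $v>v(x)$ on $(a(x),x)$.
\item[(ii)] The map $a$ is injective on $\Omega$ and decreasing on each component of $\Omega$. Each component has a finite left endpoint.
\item[(iii)] If $v$ is differentiable at $x\in\Omega$, then $v'(x)=-\dfrac{v(x)-f(x)}{x-a(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $a=a(x)$, $\lambda=v(x)$, and $\Phi(y)=\int_y^x(f-\lambda)$. Then $\Phi\le0$ on $(-\infty,x)$, $\Phi(a)=0$, and $\Phi<0$ on $(a,x)$. In particular $\Phi'(a)=0$, that is, $f(a)=\lambda$. For $y<a$ we have $\int_y^a(f-\lambda)=\Phi(y)\le0$, so $v(a)\le\lambda=f(a)\le v(a)$. For $a<y<x$ we have $\int_a^y(f-\lambda)=-\Phi(y)>0$, so $v(y)>\lambda$.

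(ii) Let $x<y$ be points of $\Omega$. If $a(x)=a(y)$, then (i) gives both $v(x)=v(y)$ and $v(x)>v(y)$. Thus $a$ is injective.

By (i), no value of $a$ lies in $\Omega$, so every component is bounded from below. If $x<y$ lie in the same component, it also follows that $a(y)<x$. Then (i) gives $v(x)>v(y)=v(a(y))$. Since $v\ge v(x)$ on $[a(x),x]$, the point $a(y)$ is not in this interval. Hence $a(y)<a(x)$.

(iii) With $a=a(x)$ fixed, the function $y\mapsto\frac1{y-a}\int_a^yf$ is at most $v(y)$ for $y>a$, with equality at $y=x$. The two functions therefore have the same derivative at $x$.
\end{proof}

\subsection{The one-sided estimate}\label{sec:one-sided}

\begin{proof}[Proof of Proposition~\ref{prop:one-sided}]
On $\Omega$, define the positive functions
\[
 h:=v-f,\qquad \ell(x):=x-a(x),\qquad s:=\frac h\ell,\qquad \Psi:=\frac{h^p}{\ell^{p-1}}=hs^{p-1}.
\]
By Lemma~\ref{lem:endpoint}, the function $\ell$ increases on each component, and $v'=-s$ almost everywhere in $\Omega$. Also $s\le\norm{f'}_\infty$, since $h(x)=f(a(x))-f(x)$.

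\smallskip\noindent\emph{A pointwise inequality.}
By (A), both $v$ and $a$ are differentiable at almost every $x\in\Omega$. At such a point, put $r:=-a'(x)\ge0$ and $q:=f'(a(x))$. Differentiating $f\circ a=v$ gives $qr=s$, so $q>0$. Since $h'=-s-f'$ and $\ell'=1+r$,
\begin{equation}\label{eq:Psi-prime}
 \Psi'=ps^{p-1}h'-(p-1)s^p\ell'=-ps^{p-1}f'-(2p-1)s^p-(p-1)s^pr.
\end{equation}
Apply Young's inequality $ps^{p-1}y\le y^p+(p-1)s^p$ with $y=\gamma(f')_-$ and with $y=tq$, and multiply the second instance by $\gamma r$. Using $qr=s$ and $\gamma t^p=\gamma^p\kappa$, we get
\begin{align*}
 -p\gamma s^{p-1}f'&\le\gamma^p(f')_-^p+(p-1)s^p,\\
 -(p-1)\gamma s^pr&\le\gamma^p\kappa\,q^{p-1}s-p\kappa s^p.
\end{align*}
Multiply \eqref{eq:Psi-prime} by $\gamma$ and insert these bounds. The coefficient of $s^p$ becomes $(p-1)-(2p-1)\gamma-p\kappa$, which equals $-(1+\kappa)$ by \eqref{eq:constants}. Therefore
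\begin{equation}\label{eq:pointwise}
 \gamma\Psi'+(1+\kappa)|v'|^p\le\gamma^p\Bigl((f')_-^p+\kappa\,(f'\circ a)_+^{p-1}|v'|\Bigr)
 \quad\text{almost everywhere in }\Omega.
\end{equation}

\smallskip\noindent\emph{Integration over a component.}
Let $(\alpha,\beta)$ be a component of $\Omega$, and let $\alpha<x_1<x_2<\beta$. Since $\ell$ increases and $h^p$ is Lipschitz, there is a constant $C$ such that
\[
 \Psi(y)-\Psi(x)\le\frac{h(y)^p-h(x)^p}{\ell(y)^{p-1}}\le C(y-x)
 \qquad(x_1\le x<y\le x_2).
\]
Thus (A) applies to $Cx-\Psi(x)$. It shows that $\Psi'$ is integrable on $[x_1,x_2]$ and that
\[
 \int_{x_1}^{x_2}\Psi'\ge\Psi(x_2)-\Psi(x_1)\ge-h(x_1)\norm{f'}_\infty^{p-1}.
\]
The right side tends to $0$ as $x_1\downarrow\alpha$, because $\alpha$ is finite and $v(\alpha)=f(\alpha)$. Now integrate \eqref{eq:pointwise} over $[x_1,x_2]$, let $x_1\downarrow\alpha$ and $x_2\uparrow\beta$, and sum over the components. All terms other than $\gamma\Psi'$ are nonnegative, so monotone convergence gives
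\begin{equation}\label{eq:integrated}
 (1+\kappa)\int_\Omega|v'|^p\le\gamma^p\left(\int_\Omega(f')_-^p+\kappa\int_\Omega(f'\circ a)_+^{p-1}|v'|\right).
\end{equation}

\smallskip\noindent\emph{The last integral.}
The map $a$ is Borel, being monotone on each component. By Lemma~\ref{lem:endpoint}, it sends $\Omega\cap\{v=\lambda\}$ injectively into $\{f=\lambda\}$ for every $\lambda$. Applying (B) first to $v$ and then to $f$, we obtain
\begin{equation}\label{eq:count}
\begin{split}
 \int_\Omega(f'\circ a)_+^{p-1}|v'|
 &=\int_\R\ \sum_{x\in\Omega:\,v(x)=\lambda}\bigl(f'(a(x))\bigr)_+^{p-1}\,d\lambda\\
 &\le\int_\R\ \sum_{y:\,f(y)=\lambda}\bigl(f'(y)\bigr)_+^{p-1}\,d\lambda
 =\int_\R(f')_+^p.
\end{split}
\end{equation}
Together with \eqref{eq:integrated}, this proves \eqref{eq:one-sided}.
\end{proof}

\subsection{The two-sided estimate}\label{sec:two-sided}

\begin{proof}[Proof of \eqref{eq:main} for $0\le f\in C_c^1(\R)$]
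Let $x$ be a point at which $\M f$, $M_Lf$, and $M_Rf$ are all differentiable. If $\M f(x)=f(x)$, then $\M f-f$ has a minimum at $x$, so $(\M f)'(x)=f'(x)$. This number is zero, since otherwise $f$ would exceed $f(x)$ on a short interval to one side of $x$, forcing $\M f(x)>f(x)$. If $\M f(x)>f(x)$, then by \eqref{eq:split} one of $M_Lf$ and $M_Rf$ touches $\M f$ from below at $x$, and so has the same derivative there. Hence
\[
 \int_\R|(\M f)'|^p\le\int_{\{M_Lf>f\}}|(M_Lf)'|^p+\int_{\{M_Rf>f\}}|(M_Rf)'|^p.
\]
Proposition~\ref{prop:one-sided} bounds the first term. Applied to $x\mapsto f(-x)$, it bounds the second, with $(f')_-$ and $(f')_+$ interchanged. The two bounds add up to $\gamma^p\norm{f'}_p^p$. The equalities in \eqref{eq:main} follow from (C).
\end{proof}

\subsection{Approximation}\label{sec:approximation}

\begin{proof}[Proof of \eqref{eq:main} in general]
Let $f$ be as in Theorem~\ref{thm:main}. For $n\ge1$, set
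\[
 \phi_n(x):=\bigl(n-n^{-2/(p-1)}|x|\bigr)_+,\qquad g_n:=\min\{|f|,\phi_n\}.
\]
Then $\phi_n\uparrow\infty$ pointwise and $\norm{\phi_n'}_p^p=2/n$. The function $g_n$ is nonnegative, absolutely continuous, and compactly supported, and $|g_n'|\le\max\{|f'|,|\phi_n'|\}$ almost everywhere. Since $g_n\uparrow|f|$, monotone convergence gives $\M g_n\uparrow\M f$ at every point.

Mollify $g_n$ to obtain $0\le f_n\in C_c^1(\R)$ with $\norm{f_n-g_n}_\infty\le1/n$ and $\norm{f_n'}_p\le\norm{g_n'}_p$. Then $|\M f_n-\M g_n|\le1/n$, so $\M f_n\to\M f$ pointwise in $[0,\infty]$. By Section~\ref{sec:two-sided},
\[
 \Var_p(\M f_n)\le\gamma\bigl(\norm{f'}_p^p+2/n\bigr)^{1/p}.
\]
In particular, $\M f_n(x)\le\M f_n(x_0)+C|x-x_0|^{1-1/p}$ with $C$ independent of $n$, so $\M f$ is finite everywhere. Letting $n\to\infty$ in each finite sum in \eqref{eq:riesz} now gives $\Var_p(\M f)\le\gamma\norm{f'}_p$. By (C), we conclude that $\M f\in\AC_{\mathrm{loc}}(\R)$ and that \eqref{eq:main} holds.

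Finally, a function $f\in W^{1,p}(\R)$ has a bounded representative in $\AC_{\mathrm{loc}}(\R)$, so the above applies to it. The Hardy--Littlewood maximal theorem gives $\M f\in L^p(\R)$, and thus $\M f\in W^{1,p}(\R)$.
\end{proof}

\subsection{Sharpness}\label{sec:sharpness}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Take a real number $m>p$, and put
\[
 \theta:=1-1/m,\qquad c:=\gamma_m,\qquad \tau:=c^{1/\theta}\in(0,1),\qquad f(x):=(1-|x|^\theta)_+.
\]
This $f$ has the required shape, and $f\in W^{1,p}(\R)$ because $p(1-\theta)<1$. Equation \eqref{eq:gamma} for the exponent $m$ reads $(1+\theta)c+\theta c\tau=1$, or equivalently $1+\tau^{1+\theta}=(1+\theta)(1+\tau)c$. So for $0<x<1$, the average of $f$ over $[-\tau x,x]$ is
\[
 1-\frac{1+\tau^{1+\theta}}{(1+\theta)(1+\tau)}\,x^\theta=1-cx^\theta=:\lambda.
\]
Since $\lambda=f(\tau x)>0$, we have $\{f>\lambda\}=(-\tau x,\tau x)$. An interval $I\ni x$ that misses this set has average at most $\lambda$. An interval $I\ni x$ that meets it contains $[\tau x,x]$, so
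\[
 \int_I(f-\lambda)\le\int_{-\tau x}^x(f-\lambda)=0.
\]
Thus $\M f(x)=\lambda$. By symmetry, $(\M f)'(x)=cf'(x)$ for $0<|x|<1$. As $f'=0$ outside $[-1,1]$, this and \eqref{eq:main} give
\[
 \gamma_m\le\frac{\norm{(\M f)'}_p}{\norm{f'}_p}\le\gamma_p.
\]
Taking $m=p+1/n$ and using the continuity of $m\mapsto\gamma_m$ finishes the proof.
\end{proof}

\begin{remark}
These examples explain the two choices made in Young's inequality. For $0<x<1$ they have $a(x)=-\tau x$ and $s=c\,(f')_-=\tau q$, and $(c,\tau)\to(\gamma,t)$ as $m\downarrow p$. The limiting relations $s=\gamma(f')_-=tq$ are exactly the equality cases of the two bounds that led to \eqref{eq:pointwise}.
\end{remark}

\section*{Statement on AI use}
This note was written by an AI model. The authors of~\cite{LMP} had no part in it.

\end{document}
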